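\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Consecutive jumping numbers via fixed parts]{Consecutive jumping
numbers on rational surface singularities via fixed parts}
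\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alberich-Carrami\~nana, \`Alvarez Montaner and Dachs-Cadefau showed
that, on a surface with a rational singularity, the antinef divisor
attached to a multiplier ideal gives the next jumping number by an
explicit formula. We prove this formula, for any ideal, by one
application of Riemann--Roch to the fixed part of a linear system.
The proof starts from the definition of a rational singularity. It
needs neither Lipman's correspondence between complete ideals and
antinef divisors nor the local vanishing theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $O$ be a point at which a complex surface $X$ is smooth or has a
rational singularity, and let $\fa\subseteq\cO_{X,O}$ be an ideal. The
{\it multiplier ideals} $\J(\fa^c)$ decrease as $c$ grows, and the
values of $c$ at which they drop are the {\it jumping numbers} of
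$\fa$. They are defined from two divisors on a log-resolution $\pi$:
the divisor $F=\sum e_iE_i$ cut out by $\fa$ and the relative
canonical divisor $K_\pi=\sum k_iE_i$. A jump requires a change in
$\lfloor cF-K_\pi\rfloor$, but many such changes leave the ideal
untouched, and the problem is to tell the two cases apart.

\vskip 2mm

Tucker \cite{Tuc10} solved it by testing candidates with a criterion
derived from the local vanishing theorem. Alberich-Carrami\~nana,
\`Alvarez Montaner and Dachs-Cadefau then removed the need for
candidates. Their main result \cite[Theorem 3.5]{AAD16} states that,
if $\sum e_i^{\lambda'}E_i$ is the antinef closure of
$\lfloor\lambda'F-K_\pi\rfloor$, then the first jumping number after
$\lambda'$ is
$$\lambda=\min_i\left\{\frac{k_i+1+e_i^{\lambda'}}{e_i}\right\}.$$
For ideals of finite colength on a smooth surface, J\"arvilehto
\cite{Jar11} and Hyry-J\"arvilehto \cite[\S 2]{HJ11} had already
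identified minima of this shape with the value of $c$ at which
$\J(\fa^c)$ stops containing a given complete ideal. Among later
works, Baumers and Dachs-Cadefau \cite{BD16} use an analogous formula
to produce candidates in higher dimensions, and
Koltai-L\'aszl\'o-N\'emethi \cite{KLN24} compute jumping multiplicities
on normal surfaces by means of a vanishing theorem of
Grauert--Riemenschneider type.

\vskip 2mm

The substance of the formula is that a jump does occur at $\lambda$,
since for this one has to produce a function. Both \cite{AAD16} and
\cite{HJ11} obtain it from Lipman's correspondence between antinef
divisors and complete ideals \cite[\S 18]{Lip69}. That correspondence
rests on the global generation of nef line bundles on the resolution
\cite[Theorem 12.1]{Lip69}. The classical approach to global generation
studies line bundles on all the thickenings of the exceptional curve
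and then passes to the limit. One either determines their Picard
groups, as in Artin \cite{Art62}, \cite{Art66} and Lipman
\cite[\S\S 10--12]{Lip69}, or adds one curve at a time along
computation sequences, as in Laufer \cite{Lau72}.

\vskip 2mm

Our purpose is to show that none of this is needed. The formula only
involves orders of vanishing along curves, so isolated base points are
harmless and only a fixed divisor $Z$ has to be excluded. If $Z\neq0$,
then the line bundle has no sections on $Z$ because $Z$ is fixed, while
it has a section by Riemann--Roch. Thus a single exact sequence
replaces the global generation theorem and the correspondence. The
comparison results \cite[3.1--3.4]{AAD16} are not needed either, and
the existence of the antinef closure comes out of the proof.

\vskip 2mm

The individual steps have precedents. Restricting a nef class to its
fixed part is a device used by Harbourne \cite[\S III]{Har97} on
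projective anticanonical surfaces, where the section is supplied by a
version of \cite[Theorem 1.7]{Art62}. Lemma \ref{vanishing} is a
standard observation; for ideal sheaves of cycles it is the rational
case of an inequality found in Okuma-Watanabe-Yoshida
\cite[Theorem 3.1]{OWY16}. The statement of Proposition \ref{fixed} is
a well-known consequence of Lipman's theorem, and the last step of our
proof is the threshold interpretation of J\"arvilehto mentioned above.
What we contribute is their combination into a short and complete
proof of the formula.

\vskip 2mm

Section \S\ref{preli} sets up the notation and lists the general facts
that we use. The proof is given in Section \S\ref{main}, where the
formula appears as Theorem \ref{next}.

\section{Preliminaries}\label{preli}

Set $R=\cO_{X,O}$, a normal local domain of dimension two, and let
$\fa$ be a non-zero proper ideal of $R$, not necessarily of finite
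colength. Everything takes place at $O$, so we replace $X$ by
$\Spec R$. Fix a log-resolution $\pi:X'\to X$ of $\fa$. Since $X$ is
normal, $\pi$ is an isomorphism over $X\setminus\{O\}$. A prime divisor
of $X'$ is {\it exceptional} if it is mapped to $O$. We write
$\fa\cdot\cO_{X'}=\cO_{X'}(-F)$ and
$$F=\sum_{i=1}^s e_iE_i,\qquad K_\pi=\sum_{i=1}^s k_iE_i,$$
where $E_1,\dots,E_r$ are the exceptional prime divisors and
$E_{r+1},\dots,E_s$ are the other components of $F$. All the $e_i$ are
positive integers. The $k_i$ are rational, and $k_i=0$ for $i>r$.

\vskip 2mm

That the singularity is {\it rational} means that
\begin{equation}\label{H1}
H^1(X',\cO_{X'})=0.
\end{equation}
We use two further facts on cohomology, neither of which involves
rationality. First, $\pi$ is proper with fibres of dimension at most
one, so by \cite[4.2.2]{EGA}
\begin{equation}\label{H2}
H^2(X',\cG)=0\quad\text{for every coherent sheaf }\cG.
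\end{equation}
Second, if $Z>0$ is a divisor with exceptional support and $D$ is any
divisor, then the Riemann--Roch formula on the complete curve $Z$
reads\footnote{Here $\chi=h^0-h^1$. The formula follows from
Riemann--Roch on the curves $E_i$ and the additivity of $\chi$ in the
sequences $0\to\cO_{E_i}(-Z')\to\cO_{Z'+E_i}\to\cO_{Z'}\to0$ and their
twists by $-D$.}
\begin{equation}\label{RR}
\chi(\cO_Z(-D))=\chi(\cO_Z)-D\cdot Z.
\end{equation}

\subsection{Ideals and antinef divisors}\label{ideals}

For $0\neq f\in R$, let $\dv(f)$ be the divisor of $f$ on $X'$. It is
effective, and $\dv(f)\cdot E_i=0$ for $i\leqslant r$. For a non-zero
ideal $I\subseteq R$ we set
$$\dv(I):=\min\{\dv(f)\mid 0\neq f\in I\},$$
the minimum being taken coefficient by coefficient. By construction,
the elements of $I$ are sections of $\cO_{X'}(-\dv(I))$ that generate
it at the generic point of every prime divisor. Hence they generate it
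outside finitely many closed points.

\vskip 2mm

Conversely, let $D$ be an integral divisor whose non-exceptional
coefficients are non-negative. As $R$ is normal,
$I_D:=H^0(X',\cO_{X'}(-D))$ is an ideal of $R$. Directly from the
definitions,
\begin{equation}\label{inclusion}
I\subseteq I_D\quad\Longleftrightarrow\quad \dv(I)\geqslant D.
\end{equation}
Since $X$ is affine, $I_D$ generates $\pi_*\cO_{X'}(-D)$, so it
generates $\cO_{X'}(-D)$ over $X\setminus\{O\}$. Therefore $I_D\neq0$,
and the {\it fixed part} $\dv(I_D)-D$ is effective with exceptional
support.

\vskip 2mm

An effective integral divisor $D$ is {\it antinef} if
$D\cdot E_i\leqslant0$ for all $i\leqslant r$. The {\it antinef
closure} of a divisor $A$ is the least antinef divisor $D\geqslant A$.

\subsection{Multiplier ideals}

The {\it multiplier ideal} of $\fa$ with real exponent $c\geqslant0$ is
$$\J(\fa^c)=H^0\big(X',\cO_{X'}(\lceil K_\pi-cF\rceil)\big)
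=I_{\lfloor cF-K_\pi\rfloor}.$$
These ideals decrease with $c$ because $F$ is effective. A number
$\lambda>\lambda'$ is the {\it jumping number consecutive to}
$\lambda'$ if
$$\J(\fa^{\lambda'})=\J(\fa^c)\varsupsetneq\J(\fa^\lambda)
\quad\text{for all }c\in[\lambda',\lambda).$$

\section{The formula for the next jumping number}\label{main}

The goal of this section is to identify the antinef closure of
$\lfloor\lambda'F-K_\pi\rfloor$ with $\dv(\J(\fa^{\lambda'}))$, after
which the formula can be read from \eqref{inclusion}. Rationality
enters only through the following lemma.

\begin{lemma}\label{vanishing}
Let $\cG$ be a coherent sheaf on $X'$ with a morphism
$\varphi:\cO_{X'}^{\,n}\to\cG$ that is surjective outside finitely many
closed points. Then $H^1(X',\cG)=0$.
\end{lemma}

\begin{proof}
We have $H^1(\cO_{X'}^{\,n})=0$ by \eqref{H1} and $H^2(\ker\varphi)=0$
by \eqref{H2}, so $H^1(\im\varphi)=0$. Also $H^1(\coker\varphi)=0$,
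since this sheaf has finite support. Hence $H^1(\cG)=0$.
\end{proof}

We apply it to a fixed part and to the corresponding moving part.

\begin{proposition}\label{fixed}
If $D$ is antinef, then $\dv(I_D)=D$.
\end{proposition}

\begin{proof}
Write $\dv(I_D)=D+Z$ and suppose that the fixed part $Z$ is not zero.
Lemma \ref{vanishing} applies to $\cO_Z$ and, by Section
\S\ref{ideals}, to $\cO_{X'}(-D-Z)$. Restriction to $Z$ thus gives an
exact sequence
$$0\longrightarrow I_{D+Z}\longrightarrow I_D\longrightarrow
H^0(\cO_Z(-D))\longrightarrow H^1(\cO_{X'}(-D-Z))=0.$$
By \eqref{inclusion} we have $I_{D+Z}=I_D$, so $H^0(\cO_Z(-D))=0$. On
the other hand, \eqref{RR} and $H^1(\cO_Z)=0$ give
$$h^0(\cO_Z(-D))\geqslant\chi(\cO_Z(-D))=h^0(\cO_Z)-D\cdot Z
\geqslant1,$$
because $\cO_Z$ has the section $1$ and $D\cdot Z\leqslant0$. This is a
contradiction.
\end{proof}

We can now prove \cite[Theorem 3.5]{AAD16}. We allow $\lambda'=0$,
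which gives the first positive jumping number.

\begin{theorem}\label{next}
Let $\fa\subseteq\cO_{X,O}$ be a non-zero proper ideal and let
$\lambda'\geqslant0$. The divisor $\lfloor\lambda'F-K_\pi\rfloor$ has
an antinef closure $D_{\lambda'}=\sum_{i=1}^s e_i^{\lambda'}E_i$, and
the jumping number consecutive to $\lambda'$ is
$$\lambda=\min_{1\leqslant i\leqslant s}
\left\{\frac{k_i+1+e_i^{\lambda'}}{e_i}\right\}.$$
\end{theorem}

\begin{proof}
Put $A=\lfloor\lambda'F-K_\pi\rfloor$, so that
$\J(\fa^{\lambda'})=I_A$, and let $M=\dv(I_A)$. By Section
\S\ref{ideals}, $M$ is effective, $M\geqslant A$, and $M$ is supported
on $E_1,\dots,E_s$. For $i\leqslant r$, choose $f\in I_A$ of least
order along $E_i$. Then $\dv(f)-M$ is effective and does not contain
$E_i$, so $-M\cdot E_i=(\dv(f)-M)\cdot E_i\geqslant0$. Thus $M$ is
antinef. If $D\geqslant A$ is any antinef divisor, then
$I_D\subseteq I_A$, so $M\leqslant\dv(I_D)=D$ by Proposition
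\ref{fixed}. Hence $M$ is the antinef closure $D_{\lambda'}$.

\vskip 2mm

Now \eqref{inclusion} gives, for every $c\geqslant0$,
$$\J(\fa^{\lambda'})\subseteq\J(\fa^c)
\quad\Longleftrightarrow\quad
e_i^{\lambda'}\geqslant\lfloor ce_i-k_i\rfloor\ \text{ for all }i
\quad\Longleftrightarrow\quad c<\lambda.$$
Taking $c=\lambda'$ shows that $\lambda'<\lambda$. For
$c\geqslant\lambda'$ we always have
$\J(\fa^{\lambda'})\supseteq\J(\fa^c)$. This inclusion is therefore an
equality for $c\in[\lambda',\lambda)$ and is strict for $c=\lambda$.
\end{proof}

\begin{remark}
We have not used normal crossings, the adjunction formula, the negative
definiteness of the intersection form, or the fact that the exceptional
locus is a tree of rational curves. The ground field plays no role
either. With lengths over $R$ in place of dimensions, the proof applies
to any two-dimensional normal Noetherian local domain and any
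resolution that satisfies \eqref{H1} and makes $\fa$ invertible.
\end{remark}

We close with a small example in which the divisors of the proof can be
seen explicitly.

\begin{example}
Take $\fa=(x^3,y^2)$ at the origin of $\bC^2$. On the minimal
log-resolution, $E_3$ is a $(-1)$-curve meeting $E_1$ and $E_2$, and
the coefficient vectors are $F=(2,3,6)$ and $K_\pi=(1,2,4)$. The orders
of $x$ and $y$ are $(1,1,2)$ and $(1,2,3)$. For $\lambda'=\frac56$ we
get $A=(0,0,1)$ and $I_A=(x,y)$. Hence $D_{\lambda'}=(1,1,2)$ and
$$\lambda=\min\left\{\frac32,\frac43,\frac76\right\}=\frac76.$$
Here $A$ has the non-zero fixed part $Z=(1,1,1)$, and
$\chi(\cO_Z(-A))=1-A\cdot Z=0$. The positive intersection number
$A\cdot Z=1$ is what allows $Z$ to be fixed, and it cannot occur for an
antinef divisor.
\end{example}

\end{document}
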